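\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle_\tau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title[Conserved energies for the GP equation via a Riccati system]
{Conserved energies for the one dimensional Gross-Pitaevskii equation:
a short proof via a Riccati system}
\author{Claude}
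\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koch and Liao proved that the one dimensional Gross-Pitaevskii equation is
globally well-posed in the energy spaces $X^s$, $s\geq0$, and that it has
analytic conserved energies at each of these regularities. We give a short
proof of this theorem from the local theory. The energies are built from the
$L^2$ norm of the solution of a Riccati system with source $(|q|^2-1,\d_xq)$.
One convolution inequality and Cauchy's estimate treat all $s\geq 0$ at once.
No scattering theory and no operator determinants are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Gross-Pitaevskii equation
\begin{equation}\label{GP}
i\d_tq+\d_{xx}q=2q(|q|^2-1),\qquad q:\R\times\R\to\C,
\end{equation}
for wave functions whose modulus is close to $1$ at spatial infinity. Its
Hamiltonian is the square of the $L^2$ norm of the pair
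\[
\bq:=(|q|^2-1,\ q'),
\]
where the prime stands for $\d_x$. Global solutions of finite energy go back to
Zhidkov \cite{Zhidkov}; see G\'erard \cite{Gerard} for higher dimensions. Koch
and Liao \cite{KL1} measured other regularities by
\begin{equation}\label{Es}
E^s_\tau(q)=\|\bq\|_{H^{s-1}_\tau},\qquad
\|f\|_{H^s_\tau}=\|\jap{\xi}^s\hat f\|_{L^2},\qquad
\jap{\xi}=(\tau^2+\xi^2)^{\frac12},
\end{equation}
where $\tau>0$ and $\hat f$ is the unitary Fourier transform. We write
$E^s=E^s_2$. The small parameter in what follows is
\[
\eps_\tau(q):=\tau^{-\frac12}E^0_\tau(q).
\]
It is continuous and nonincreasing in $\tau$, and it tends to $0$ as
$\tau\to\infty$.

We recall the local theory in Subsection \ref{subs:metric} and state the results
in Subsection \ref{subs:results}. In Subsection \ref{subs:ideas} we reduce the
main theorem to the case where $\eps_\tau(q)$ is small.

\subsection{The metric space and the local flow}\label{subs:metric}
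For $s\geq0$ let
\begin{gather*}
X^s=\{q\in H^s_{\rm loc}(\R):\ \bq\in H^{s-1}(\R)\}/\mathbb S^1,\\
d^s(p,q)^2=\int_\R\inf_{|\lambda|=1}
\|\operatorname{sech}(\cdot-y)(\lambda p-q)\|_{H^s}^2\,dy .
\end{gather*}
As in \cite{KL1}, a curve in $\cC(I;X^s)$, $0\in I$, is a \emph{solution} if it
has a representative $q$ with the following properties: $q$ solves \eqref{GP} in
distributions, $t\mapsto q(t)-q(0)\in L^2$ is weakly continuous, and $q$ differs
from a mollification of $q(0)$ by an element of $L^4_{\rm loc}(I;L^4)$. The next
theorem collects all that we take from earlier work on \eqref{GP}. The same facts
are quoted as the starting point of \cite{KL2}.

\begin{thm}[Local theory, {\cite[Sections 2 and 6]{KL1}}]\label{thm:local}
Let $s\geq0$.
\begin{enumerate}
\item $(X^s,d^s)$ is a complete metric space, $1+C_0^\infty(\R)$ is dense in it,
and $E^s$ is bounded on balls.
\item $X^s$ has an analytic structure, compatible with $d^s$, whose chart at $q$
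has the form
\begin{equation}\label{chart}
(a,b)\mapsto e^{i\theta_a}(q+b),\qquad
\theta_a(x)=\sum_{k\in\Z}a_k\,\rho(x/\ell-k).
\end{equation}
Here $\ell>0$, the integer translates of $\rho\in C_0^\infty$ form a partition of
unity, and $(a,b)$ ranges over a neighbourhood of $0$. The variable $a$ lies in
the space $l^2_d$ of real sequences modulo constants, normed by
$\|(a_k-a_{k-1})_k\|_{l^2}$, and $b$ lies in a closed real subspace of $H^s$.
\item For $q_0\in X^s$ there is $t_1>0$, depending only on a bound for
$E^s(q_0)$, such that each datum in the unit ball around $q_0$ has a unique
solution on $[-t_1,t_1]$. The flow map from this ball to $\cC([-t_1,t_1];X^s)$ is
continuous.
\end{enumerate}
\end{thm}

\subsection{Energies and the Riccati system}\label{subs:results}
Our aim is a new proof of the main theorem of \cite{KL2}.

\begin{thm}[GWP and conserved energies in $X^s$, $s\geq0$]\label{thm:GP}
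Let $s\geq0$. Every $q_0\in X^s$ has a unique solution $q\in\cC(\R;X^s)$ of
\eqref{GP}, and the flow map $X^s\to\cC([-t,t];X^s)$ is continuous for every
$t>0$. There are a constant $C\geq2$, depending only on $s$, and functionals
$\cE^s_\tau:X^s\to[0,\infty)$, $\tau\geq2$, jointly analytic in $(\tau,q)$, with
the following properties.
\begin{itemize}
\item If $\eps_\tau(q)<\frac1{2C}$, then
\begin{equation}\label{Equivalence}
\bigl|\cE^s_\tau(q)-(E^s_\tau(q))^2\bigr|
\leq C\,\frac{E^0_\tau(q)}{\sqrt\tau}\,(E^s_\tau(q))^2 .
\end{equation}
\item Each $\cE^s_\tau$ is constant along every solution in $X^s$.
\end{itemize}
Moreover there is $\tau_0\geq C$, which depends on $q_0$ only through
$E^0(q_0)$, such that
\begin{equation}\label{bound}
E^s_{\tau_0}(q(t))\leq2E^s_{\tau_0}(q_0)\qquad\text{for all }t\in\R .
\end{equation}
\end{thm}

The proof in \cite{KL2} follows the approach of Koch and Tataru \cite{KT} and
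of \cite{KL1}, where the case $s>\frac12$ was treated under a different smallness
condition. It regularises $q$, diagonalises the Lax operator approximately,
renormalises the transmission coefficient by the mass and by a phase change
defined on a covering space of $X^0$, and then extracts the quadratic part. This
is carried out for $s<2$; for $s\geq2$ the reader is referred to the higher order
expansions of \cite{KL1}.

We replace all of these steps by the system
\begin{equation}\label{Riccati}
\begin{aligned}
u'+\zeta u+u^2+|v|^2&=|q|^2-1,\\
v'+\zeta v+2uv&=q',
\end{aligned}
\end{equation}
for $u\in L^2(\R;\R)$ and $v\in L^2(\R;\C)$, with a real parameter $\zeta$ of
either sign. If $\eps_{|\zeta|}(q)$ is small, it has a unique small solution, and
$\int(u^2+|v|^2)\,dx$ is conserved. Superposing these integrals gives the
following result.

\begin{thm}[Energies for small $\eps_\tau$]\label{thm:small}
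There is an absolute constant $\delta_0>0$ such that the following holds for
every $s\geq0$. The function $(\tau,q)\mapsto\eps_\tau(q)$ is continuous on
$(0,\infty)\times X^s$. On the open set
\[
\Omega^s=\{(\tau,q)\in(0,\infty)\times X^s:\ \eps_\tau(q)<\delta_0\}
\]
there is a real valued function $\cF^s_\tau(q)$ such that $\cF^s$ and $\cF^0$ are
analytic on $\Omega^s$, and
\begin{gather}
\bigl|\cF^s_\tau(q)-(E^s_\tau(q))^2\bigr|
\leq C_s\,\eps_\tau(q)\,(E^s_\tau(q))^2,\label{F:est}\\
\d_\tau\bigl(\tau^{-1}\cF^0_\tau(q)\bigr)\leq0 .\label{F:mono}
\end{gather}
If $q\in\cC(I;X^{\max\{s,3\}})$ is a solution with $\eps_\tau(q(t))<\delta_0$ on
the interval $I$, then $\cF^s_\tau(q(t))$ is constant on $I$.
\end{thm}

\begin{rmk}
We shall set $\cE^s_\tau(q)=\cF^s_\sigma(q)$, where
$\sigma=\sigma(\tau,q)\geq\tau$ is a conserved scale at which $q$ is small. These
functionals have all the properties asserted in the main theorem of \cite{KL2},
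but they are not given by the formulas used there. They satisfy in addition
$\frac12(E^s_\sigma)^2\leq\cE^s_\tau\leq\frac32(E^s_\sigma)^2$ on the whole of
$X^s$. The other results of \cite{KL2}, on the topology of $X^s$, the momentum
and the transmission coefficient, are neither used nor reproved here.
\end{rmk}

\subsection{Ideas of the proofs}\label{subs:ideas}

\subsubsection{Proof of Theorem \ref{thm:GP} from Theorems \ref{thm:local} and
\ref{thm:small}}
Fix $s\geq0$. By \eqref{F:est} there is $\delta\in(0,\delta_0)$ such that
\begin{equation}\label{comparable}
\tfrac12(E^{s'}_\sigma(q))^2\leq\cF^{s'}_\sigma(q)\leq\tfrac32(E^{s'}_\sigma(q))^2
\qquad\text{if }\eps_\sigma(q)\leq\delta,\quad s'\in\{0,s\}.
\end{equation}

\noindent\textbf{Step 1. Definition of $\cE^s_\tau$.}
Let $\tau>0$ and $q\in X^s$ be arbitrary. On the half-line
$\{\sigma>0:\eps_\sigma(q)\leq\delta\}$ consider
\[
\Phi(\sigma)=\frac{\cF^0_\sigma(q)}\sigma
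-\frac{\delta^2}4\Bigl(1-\frac\tau\sigma\Bigr).
\]
We have $\d_\sigma\Phi<0$ by \eqref{F:mono}, and $\Phi(\sigma)\to-\delta^2/4$ as
$\sigma\to\infty$ by \eqref{comparable}. Let $\sigma_*$ be the least point of the
half-line with $\sigma_*\geq\tau$. Either $\sigma_*=\tau$ or
$\eps_{\sigma_*}(q)=\delta$, and in both cases \eqref{comparable} gives
$\Phi(\sigma_*)\geq0$. So $\Phi$ has exactly one zero $\sigma=\sigma(\tau,q)$, and
\begin{equation}\label{sigma}
\sigma\geq\tau,\qquad
\eps_\sigma(q)^2\leq2\sigma^{-1}\cF^0_\sigma(q)\leq\tfrac12\delta^2 .
\end{equation}
In particular the inequality $\eps_\sigma(q)<\delta$ persists nearby, and
$\sigma(\tau,q)$ is analytic by the implicit function theorem. Hence
\[
\cE^s_\tau(q):=\cF^s_{\sigma(\tau,q)}(q)
\]
is analytic on $(0,\infty)\times X^s$. It is nonnegative by \eqref{comparable}.

Now suppose $\eps:=\eps_\tau(q)\leq\delta/4$. Then $\eps_\sigma(q)\leq\eps$, and
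$\Phi(\sigma)=0$ gives
\[
0\leq1-\tau/\sigma\leq6\eps^2/\delta^2\leq\tfrac38 .
\]
Since $1\leq\langle\xi\rangle_\sigma/\jap{\xi}\leq\sigma/\tau$, we obtain
$(E^s_\sigma(q))^2=(1+O_s(\eps^2))(E^s_\tau(q))^2$. Together with \eqref{F:est}
at the scale $\sigma$, this proves \eqref{Equivalence} for every sufficiently
large $C\geq2/\delta$. We fix a $C\geq2$ that serves for both $\cE^0_\tau$ and
$\cE^s_\tau$.

\smallbreak
\noindent\textbf{Step 2. Conservation implies the remaining claims.}
Assume that $\cE^0_\tau$ and $\cE^s_\tau$ are constant along all solutions in
$X^s$. Put $\tau_0=\max\{C,(8CE^0(q_0))^2\}$, so that
$\eps_{\tau_0}(q_0)\leq\frac1{8C}$. Whenever $\eps_{\tau_0}(q(t))<\frac1{2C}$,
\eqref{Equivalence} yields
\[
(E^{s'}_{\tau_0}(q(t)))^2\leq2\cE^{s'}_{\tau_0}(q(t))
=2\cE^{s'}_{\tau_0}(q_0)\leq3(E^{s'}_{\tau_0}(q_0))^2,\qquad s'\in\{0,s\}.
\]
The case $s'=0$ improves the assumption to $\eps_{\tau_0}(q(t))\leq\frac1{4C}$.
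By continuity, \eqref{bound} holds on the maximal interval of existence. So the
time $t_1$ in Theorem \ref{thm:local} is uniform along the orbit. The solution is
therefore global, and near $q_0$ the flow map on $[-t,t]$ is obtained from
finitely many continuous local flow maps.

\smallbreak
\noindent\textbf{Step 3. Conservation.}
Let $q$ be a solution in $X^{\max\{s,3\}}$, fix a time $t_0$, and put
$\sigma_0=\sigma(\tau,q(t_0))$. By \eqref{sigma} we have
$\eps_{\sigma_0}(q(t))<\delta$ for $t$ near $t_0$. For these $t$, Theorem
\ref{thm:small} shows that $\cF^0_{\sigma_0}(q(t))$ and $\cF^s_{\sigma_0}(q(t))$
are constant. The first fact gives $\sigma(\tau,q(t))=\sigma_0$, and the second
then shows that $\cE^s_\tau(q(t))$ is locally constant, hence constant. The same
holds for $\cE^0_\tau$. By Step 2 the theorem is proved for $s\geq3$.

Finally let $s<3$ and let $q$ be a solution in $X^s$. Approximate $q(t_0)$ in
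$X^s$ by data in $1+C_0^\infty$. These data have global solutions in $X^3$, which
conserve $\cE^0_\tau$ and $\cE^s_\tau$. By Theorem \ref{thm:local} those solutions
converge to $q(t)$ in $X^s$ for $t$ near $t_0$. Both functionals are continuous
on $X^s$, so they are locally constant along $q$, and Step 2 applies again. \qed

\subsubsection{Ideas of the proof of Theorem \ref{thm:small}, and their origin}
The square of the Lax operator of Zakharov and Shabat \cite{ZS} is a matrix
Schr\"odinger operator whose potential consists of the entries of $\bq$:
\[
\begin{pmatrix}i\d_x&-iq\\ i\bar q&-i\d_x\end{pmatrix}^2-1=-\d_x^2+\mathsf V,
\qquad
\mathsf V=\begin{pmatrix}|q|^2-1&q'\\ \bar q'&|q|^2-1\end{pmatrix}.
\]
The system \eqref{Riccati} is the equation
$\mathsf W'+\zeta\mathsf W+\mathsf W^2=\mathsf V$ for
$\mathsf W=\bigl(\begin{smallmatrix}u&v\\ \bar v&u\end{smallmatrix}\bigr)$. It is
thus a matrix form of the Gardner transformation for the KdV equation \cite{MGK},
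and $X^0$ plays the role of $H^{-1}$. This observation serves only as motivation.

For KdV, Buckmaster and Koch \cite{BK} obtained $H^{-1}$ bounds from the Miura
map. Klaus, Koch and Liu \cite{KKL} use the squared $L^2$ norm of the Gardner
variable as the generating function of the hierarchy, and they prove its
monotonicity in the spectral parameter. Their work is the closest model for our
case $s=0$. Riccati equations and B\"acklund transformations are also classical
sources of conservation laws for the cubic Schr\"odinger equation, see for
instance \cite{Belousov}. For \eqref{GP}, Holmer and Zhang \cite{HZ} recently
derived coercive integrals of integer order near a soliton from a scalar Riccati
equation, and Wegner \cite{Wegner} studied perturbation determinants in
hydrodynamic variables.

The idea of reaching other values of $s$ by integrating in the spectral parameter
is taken from \cite{KT} and from Killip, Vi\c san and Zhang \cite{KVZ}. For large
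$s$ one must first remove the leading terms at $\zeta=\infty$. They are subtracted
in \cite{KT,KL1,KL2}, and the first of them is cancelled by a difference in
\cite{KVZ}. We never compute them. Instead we average over $\pm\zeta$, which turns
every multilinear symbol into a rational function of $y=\zeta^2/\tau^2$. Then we
apply $\d_y^N(y-1)^N$, which annihilates the first $N$ terms of the expansion at
infinity in powers of $(y-1)^{-1}$. Operators of this kind appear in Widder's
inversion of the Stieltjes transform \cite[Chapter VIII]{Widder}. Cauchy's
estimate now bounds each symbol at regularity $s$ by the symbol at regularity $0$
times the power $2s$ of the largest frequency, and \eqref{F:est} follows.

\subsection*{Organisation of the paper}
Section \ref{sec:Riccati} contains the estimates for the Riccati system and does
not involve \eqref{GP}. In Section \ref{sec:Xs} we prove analyticity on $X^s$ and
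conservation, and we finish the proof of Theorem \ref{thm:small}.

\section{The Riccati system}\label{sec:Riccati}

From now on $C$ denotes absolute constants and $C_s$ constants that depend only
on $s$. We identify $\R\times\C$ with $\R^3$, write $w=(u,v)$, and set
\[
B(w,\tilde w)=\bigl(u\tilde u+\Re(\bar v\tilde v),\ u\tilde v+\tilde uv\bigr),
\qquad Jw=(0,iv).
\]
We extend $B$, $J$ and the scalar product $w\cdot\tilde w$ from $\R^3$ to $\C^3$
by complex (bi)linearity, and we study
\begin{equation}\label{system}
w'+\zeta w+B(w,w)+\phi Jw=f .
\end{equation}
For $(f,\phi)=(\bq,0)$ this is \eqref{Riccati}. The coefficient $\phi$ is needed
only to handle the phase in the charts \eqref{chart}. The data $g=(f,\phi)$ belong
to
\[
Y^s=H^{s-1}(\R;\C^3)\times H^s(\R;\C),\qquad
\|g\|_{s,\tau}^2=\|f\|_{H^{s-1}_\tau}^2+\|\phi\|_{H^s_\tau}^2 .
\]

\subsection{The small solution: Estimates for \texorpdfstring{$w$}{w}}
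Let $\tau>0$ and
\[
\Sigma_\tau=\{\pm\zeta:\ |\zeta|>\tau/2,\ |\arg\zeta|<\pi/3\}.
\]
On this set $|\zeta+i\xi|^2\geq(1-\frac{\sqrt3}2)(|\zeta|^2+\xi^2)$, and so
\begin{equation}\label{sector}
|\zeta+i\xi|\geq\tfrac16\jap{\xi},\qquad\zeta\in\Sigma_\tau,\quad\xi\in\R .
\end{equation}
Our only product estimate is
\begin{equation}\label{conv}
\|\jap{\xi}^{-1}(h_1*h_2)\|_{L^2}
\leq\|\jap{\xi}^{-1}\|_{L^2}\|h_1*h_2\|_{L^\infty}
\leq(\pi/\tau)^{\frac12}\|h_1\|_{L^2}\|h_2\|_{L^2}.
\end{equation}
For $K_\zeta=(\d_x+\zeta)^{-1}$, $\zeta\in\Sigma_\tau$, these two inequalities give
\begin{equation}\label{K}
\|K_\zeta f\|_{L^2}\leq6\|f\|_{H^{-1}_\tau},\qquad
\|K_\zeta(h_1h_2)\|_{L^2}\leq6\tau^{-\frac12}\|h_1\|_{L^2}\|h_2\|_{L^2}.
\end{equation}

\begin{lem}\label{lem:w}
There is an absolute constant $\delta_1\in(0,10^{-3})$ with the following
property. If $\zeta\in\Sigma_\tau$ and $\|g\|_{0,\tau}<\delta_1\sqrt\tau$, then
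\eqref{system} has exactly one solution $w=w(\zeta;g)$ with
$\|w\|_{L^2}\leq12\delta_1\sqrt\tau$. It is holomorphic in $(\zeta,g)$, and it is
$\R^3$-valued when $\zeta$ and $g$ are real. The linearisation
$\d_x+\zeta+2B(w,\cdot)+\phi J$ is injective on $L^2$.
\end{lem}

\begin{proof}
By \eqref{K}, if $\delta_1$ is small, the map
$w\mapsto K_\zeta(f-B(w,w)-\phi Jw)$ preserves the stated ball and its derivative
there has norm at most $\frac12$. This gives existence, uniqueness and
injectivity. The Picard iterates starting from $0$ are holomorphic, are real for
real data, and converge uniformly.
\end{proof}

Being holomorphic on a ball, $w$ is the sum of its Taylor series in $g$. The
homogeneous terms satisfy
\begin{equation}\label{recursion}
w_1=K_\zeta f,\qquad
w_n=-K_\zeta\Bigl(\sum_{j+k=n}B(w_j,w_k)+\phi Jw_{n-1}\Bigr),\quad n\geq2 .
\end{equation}
In particular $w(\zeta;g)$ does not depend on the choice of $\tau$. We define
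\begin{equation}\label{G}
G(\zeta;g)=\int_\R w\cdot w\,dx=\sum_{n\geq2}G_n(\zeta;g),\qquad
G_n=\sum_{j+k=n}\int_\R w_j\cdot w_k\,dx .
\end{equation}
The quadratic term is
\begin{equation}\label{G2}
G_2(\zeta;g)=\int_\R\frac{\hat f(\xi)\cdot\hat f(-\xi)}{\zeta^2+\xi^2}\,d\xi .
\end{equation}

\subsection{The expansion: Estimates for \texorpdfstring{$G_n$}{Gn}}
Let $\Pi_n$ be the hyperplane $\xi_1+\dots+\xi_n=0$ with the measure
$d\xi_1\cdots d\xi_{n-1}$. For $S\subset\{1,\dots,n\}$ put
$\xi_S=\sum_{j\in S}\xi_j$.

\begin{lem}\label{lem:Gn}
$G_n(\zeta;g)$ is a sum of at most $16^n$ terms
\begin{equation}\label{term}
c\int_{\Pi_n}m(\zeta,\xi)\prod_{j=1}^n\hat g_j(\xi_j),\qquad
m(\zeta,\xi)=\prod_{S\in\cS}\frac1{\zeta+i\xi_S},
\end{equation}
whose form does not depend on $\zeta$ or $g$. Here $|c|\leq1$, each $g_j$ is one
of the four components of $g$, and $\cS$ is a nonempty family of at most $2n-2$
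subsets of $\{1,\dots,n\}$. Put $\omega_j=\jap{\cdot}^{-1}$ if $g_j$ is a
component of $f$, and $\omega_j=1$ if $g_j=\phi$. Then for all functions
$h_j\geq0$
\begin{equation}\label{majorant}
\int_{\Pi_n}|m(\tau,\xi)|\prod_{j=1}^nh_j(\xi_j)
\leq(\pi/\tau)^{\frac{n-2}2}\prod_{j=1}^n\|\omega_jh_j\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
We claim that each component of $\hat w_n(\xi_0)$ is a sum of terms
\eqref{term}, with $\Pi_n$ replaced by $\{\xi_1+\dots+\xi_n=\xi_0\}$ and with
$1\leq\#\cS\leq2n-1$. We also claim that the corresponding left side of
\eqref{majorant}, as a function of $\xi_0$, has $L^2$ norm at most
$(\pi/\tau)^{(n-1)/2}\prod\|\omega_jh_j\|_{L^2}$.

This is clear for $n=1$. By \eqref{recursion}, a term of order $n\geq 2$ arises by
convolving two terms of orders $j+k=n$, or $\hat\phi$ and a term of order $n-1$,
and multiplying by $\pm(2\pi)^{-1/2}(\zeta+i\xi_0)^{-1}$. Both claims therefore
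follow by induction, using \eqref{conv}. The largest number $A_n$ of terms in a
component satisfies $A_1=1$ and $A_n\leq4\sum_{j+k=n}A_jA_k$. Comparison with the
Catalan numbers gives $A_n\leq16^{n-1}$ and $3\sum_{j+k=n}A_jA_k\leq16^{n}$. The
lemma now follows from
$\int w_j\cdot w_k\,dx=\int\hat w_j(\xi_0)\cdot\hat w_k(-\xi_0)\,d\xi_0$ and the
Cauchy-Schwarz inequality.
\end{proof}

\subsection{The superposition: Estimates for \texorpdfstring{$F^s$}{Fs}}
For a function $r$ of $y\in[1,\infty)$ put $\cT^0r=r(1)$. For $s>0$ put
$N=\lceil s\rceil$ and
\begin{equation}\label{T}
\cT^sr=\frac1{\Gamma(s)\Gamma(N+1-s)}
\int_1^\infty(y-1)^{s-1}\,\d_y^N\bigl[(y-1)^Nr(y)\bigr]\,dy .
\end{equation}

\begin{lem}\label{lem:T}
Let $s\geq0$.
\begin{enumerate}
\item If $r(y)=(y+c)^{-1}$ with $\Re c\geq0$, then $\cT^sr=(1+c)^{s-1}$.
\item Let $\Lambda\geq1$, and let $r$ be a rational function with $r(\infty)=0$
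such that $|r|\leq M$ on $\{\Re y\geq\frac12\}\cup\{|y|\geq\Lambda\}$. Then
$|\cT^sr|\leq C_sM\Lambda^s$. For $s>0$ the same bound holds with the integrand
in \eqref{T} replaced by its modulus.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are trivial for $s=0$, so let $s>0$.

(1) Polynomial division gives
$\d_y^N[(y-1)^N(y+c)^{-1}]=N!\,(1+c)^N(y+c)^{-N-1}$. The claim follows from the
beta integral
\[
\int_0^\infty\frac{t^{s-1}\,dt}{(t+1+c)^{N+1}}
=\frac{\Gamma(s)\Gamma(N+1-s)}{N!}\,(1+c)^{s-N-1}.
\]

(2) Let $R(y)=(y-1)^Nr(y)$. For $y\geq1$, Cauchy's estimate on the disc
$|z-y|\leq y/2$ gives $|\d_y^NR(y)|\leq3^NN!\,M$. For $y\geq2\Lambda$ we use the
Laurent decomposition
\[
R(y)=P(y)+\frac1{2\pi i}\oint_{|z|=\Lambda}\frac{R(z)}{y-z}\,dz .
\]
Since $r(\infty)=0$, the polynomial $P$ has degree less than $N$. Hence
$|\d_y^NR(y)|\leq C_sM(\Lambda/y)^{N+1}$. We integrate the first bound over
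$[1,2\Lambda]$ and the second over $[2\Lambda,\infty)$, using $0<s<N+1$.
\end{proof}

We now define
\begin{equation}\label{F}
F^s(\sigma;g)=\sigma^{2s}\,\cT^s\Bigl[y\mapsto
\tfrac12G(\sigma\sqrt y;g)+\tfrac12G(-\sigma\sqrt y;g)\Bigr].
\end{equation}

\begin{prop}\label{prop:F}
There is an absolute constant $\delta_2\in(0,\delta_1)$ such that, for all
$s\geq0$ and $\tau>0$, the function $F^s$ is well defined and holomorphic on
\[
\{\sigma\in\C:|\sigma-\tau|<\tau/4\}\times
\{g\in Y^s:\|g\|_{0,\tau}<\delta_2\sqrt\tau\},
\]
and satisfies there
\begin{equation}\label{tame}
\Bigl|F^s(\sigma;g)-\int_\R(\sigma^2+\xi^2)^{s-1}
\hat f(\xi)\cdot\hat f(-\xi)\,d\xi\Bigr|
\leq C_s\tau^{-\frac12}\|g\|_{0,\tau}\|g\|_{s,\tau}^2 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. The symbols.}
Fix a term \eqref{term} and $\xi\in\Pi_n$. Since $m$ is rational in $\zeta$ and
vanishes at infinity, its even part
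\[
r(y)=\tfrac12m(\sigma\sqrt y,\xi)+\tfrac12m(-\sigma\sqrt y,\xi)
\]
is rational in $y$ and vanishes at infinity. Let $D=\max_{S\in\cS}|\xi_S|$ and
$\Lambda=4\tau^{-2}\jap{D}^2$, and write $\zeta=\pm\sigma\sqrt y$. Note that
$|\sigma|>\frac34\tau$ and $|\arg\sigma|<\frac\pi{12}$.

If $\Re y\geq\frac12$, then $\zeta\in\Sigma_\tau$ and \eqref{sector} applies. If
$|y|\geq\Lambda$, then $|\zeta|\geq\frac32\jap{D}$, so that
$|\zeta+i\xi_S|\geq\frac12\jap{\xi_S}$ for $S\in\cS$. In both cases
$|r(y)|\leq36^n|m(\tau,\xi)|$. Lemma \ref{lem:T} gives
\[
|\sigma^{2s}\cT^sr|\leq C_s36^n\jap{D}^{2s}|m(\tau,\xi)| .
\]
On $\Pi_n$ we have $\xi_S=-\xi_{S^c}$, and one of $S$, $S^c$ omits the index of
the largest frequency. So $D$ is at most $n$ times the second largest of
$|\xi_1|,\dots,|\xi_n|$, and
\begin{equation}\label{symbol}
|\sigma^{2s}\cT^sr|\leq C_s36^nn^{2s}\,|m(\tau,\xi)|
\sum_{j<k}\jap{\xi_j}^s\jap{\xi_k}^s .
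\end{equation}

\noindent\textbf{Step 2. Summation.}
Let $F^s_n$ be obtained from $G_n$ by replacing each symbol $m$ by the
corresponding $\sigma^{2s}\cT^sr$. By \eqref{symbol} and \eqref{majorant},
\begin{equation}\label{Fn}
|F^s_n(\sigma;g)|\leq C_sn^{2s+2}
\bigl(C\tau^{-\frac12}\|g\|_{0,\tau}\bigr)^{n-2}\|g\|_{s,\tau}^2 .
\end{equation}
We choose $\delta_2$ with $C\delta_2\leq\frac12$. By the case $s=0$ of these
bounds, the expansion of $G(\pm\sigma\sqrt y;g)$ into the integrals \eqref{term}
converges absolutely and uniformly for $\Re y\geq\frac12$. So it may be
differentiated in $y$ under the sums and integrals. The last sentence of Lemma
\ref{lem:T} and Fubini's theorem then give $F^s=\sum_{n\geq2}F^s_n$.

Each $F^s_n$ is a bounded polynomial on $Y^s$ that depends holomorphically on
$\sigma$. The series converges locally uniformly by \eqref{Fn}, so $F^s$ is
holomorphic. By \eqref{G2} and Lemma \ref{lem:T} with $c=\xi^2/\sigma^2$, the term
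$F^s_2$ is the integral in \eqref{tame}. Summing \eqref{Fn} over $n\geq3$ proves
\eqref{tame}.
\end{proof}

\section{The energies on \texorpdfstring{$X^s$}{Xs}}\label{sec:Xs}

For $q\in X^s$ we have $\|(\bq,0)\|_{s,\tau}=E^s_\tau(q)$. If
$\eps_\tau(q)<\delta_2$ we may therefore define
\begin{equation}\label{cF}
\cF^s_\tau(q)=F^s\bigl(\tau;(\bq,0)\bigr)\in\R .
\end{equation}
In this section $\zeta$ and $g$ are real, and we again regard $f$ and $w$ as
functions with values in $\R\times\C$.

\subsection{The phase: Analyticity}
The phase $\theta_a$ in \eqref{chart} may be unbounded, so $e^{i\theta_a}$ cannot
be expanded in powers of $a$. We remove it by a change of gauge.

\begin{lem}\label{lem:analytic}
The function $\eps_\tau(q)$ is continuous on $(0,\infty)\times X^s$. On the set
where it is less than $\delta_2$, the functions $\cF^s_\tau(q)$ and
$\cF^0_\tau(q)$ do not depend on the representative of $q$ and are analytic.
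\end{lem}

\begin{proof}
\textbf{Step 1. Gauge invariance.}
Let $\theta$ be real and smooth with $\theta'\in H^k$ for all $k$. Let
\begin{equation}\label{gauge}
g=\bigl((f_1,f_2),\theta'\bigr),\qquad
\tilde g=\bigl((f_1,e^{i\theta}f_2),0\bigr)
\end{equation}
be elements of $Y^s$ with
$\|g\|_{0,\tau},\|\tilde g\|_{0,\tau}<\delta_2\sqrt\tau$. If $(u,v)$ solves
\eqref{system} with data $g$, then $(u,e^{i\theta}v)$ solves it with data
$\tilde g$ and has the same $L^2$ norm. By uniqueness,
$G(\zeta;g)=G(\zeta;\tilde g)$ for real $\zeta\in\Sigma_\tau$. Hence
$F^s(\sigma;g)=F^s(\sigma;\tilde g)$ for real $\sigma$ near $\tau$, and likewise
for $F^0$. Taking $\theta$ constant shows that \eqref{cF} is well defined on
$X^s$.

\smallbreak
\noindent\textbf{Step 2. The data in a chart.}
Fix $q\in X^s$. The data $(\bq,0)$ of the function $e^{i\theta_a}(q+b)$ are the
$\tilde g$ that corresponds by \eqref{gauge} to
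\[
g(a,b)=\Bigl(\bigl(|q+b|^2-1,\ (q+b)'+i\theta_a'(q+b)\bigr),\ \theta_a'\Bigr).
\]
We claim that $g:l^2_d\times H^s\to Y^s$ is a continuous real polynomial.
Summation by parts gives $\theta_a'=\sum_k(a_k-a_{k-1})\psi(x/\ell-k)$, where
$\psi=\ell^{-1}\sum_{j\geq0}\rho'(\cdot-j)\in C_0^\infty$. So $a\mapsto\theta_a'$
is bounded from $l^2_d$ to every $H^k$. The product $H^s\times H^s\to H^{s-1}$ is
bounded, by \eqref{conv} and
$\jap{\xi_1+\xi_2}^s\leq C_s(\jap{\xi_1}^s+\jap{\xi_2}^s)$.

It remains to see that multiplication by $q$ or $\bar q$ maps $H^s$ to $H^{s-1}$.
Testing $|q|^2-1\in H^{-1}$ against translates of a bump function shows that $q$
is uniformly locally in $L^2$. So a mollification $q_*$ of $q$ is bounded together
with all its derivatives. The difference $q-q_*$ is obtained from $q'$ by a Fourier
multiplier of size $O((1+|\xi|)^{-1})$, and hence lies in $H^s$. This proves the
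claim. It also shows that $q$ is bounded if $s\geq1$, with a bound depending only
on $E^1(q)$.

\smallbreak
\noindent\textbf{Step 3. Continuity and analyticity.}
Since $\|h\|_{L^\infty}\leq\tau^{-1/2}\|h\|_{H^1_\tau}$, multiplication by
$e^{\pm i\theta}$ has norm at most $1+\tau^{-1/2}\|\theta'\|_{L^2}$ on
$H^1_\tau$, and by duality on $H^{-1}_\tau$. With Step 2 this gives
$E^0_\tau(e^{i\theta_a}(q+b))\to E^0_\tau(q)$ as $(a,b)\to0$. Also
$E^0_{\sigma}\leq E^0_\tau\leq(\sigma/\tau)E^0_{\sigma}$ for $\sigma\geq\tau$. So
$\eps$ is jointly continuous.

If $\eps_\tau(q)<\delta_2$, Step 1 now gives
\[
\cF^s_\sigma\bigl(e^{i\theta_a}(q+b)\bigr)=F^s(\sigma;g(a,b))
\]
for $(\sigma,a,b)$ near $(\tau,0,0)$ in $\R\times l^2_d\times H^s$, and likewise
for $\cF^0$. The right side is analytic by Proposition \ref{prop:F} and Step 2.
This covers the centre of each chart. Any other point $(a^0,b^0)$ reduces to this
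case: replace $q$ by $e^{i\theta_{a^0}}(q+b^0)$, and note that multiplication by
$e^{i\theta_{a^0}}$ is bounded on $H^s$.
\end{proof}

\subsection{The flow: Conservation of \texorpdfstring{$G$}{G}}

\begin{prop}\label{prop:cons}
Let $q\in\cC(I;X^3)$ be a solution of \eqref{GP} with $\eps_\tau(q(t))<\delta_1$
on $I$. Let $\zeta\in\R$ with $|\zeta|\geq\tau$, and let $w=(u,v)$ be the small
solution of \eqref{Riccati}. Then $G(\zeta;(\bq,0))=\int(u^2+|v|^2)\,dx$ is
constant on $I$.
\end{prop}

\begin{proof}
We take the representative $q$ that solves \eqref{GP}, and we may assume that $I$
is compact.

\smallbreak
\noindent\textbf{Step 1. Regularity.}
The pair $\bq$ is bounded in $H^2$, so $q_t$ is bounded in $H^1$ by \eqref{GP}.
Thus $q(t)-q(t_0)$ is Lipschitz in $H^1$ and, by interpolation, continuous in
$H^2$. By \eqref{GP} again, $q_t\in\cC(I;L^2)$, and so $\bq\in\cC^1(I;H^{-1})$.
Lemma \ref{lem:w} gives $w\in\cC^1(I;L^2)$. For fixed $t$ we have $w\in L^\infty$,
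because $K_\zeta$ maps $L^1+L^2$ to $L^\infty$. Then \eqref{Riccati} gives
successively $w\in H^1,H^2,H^3$. This justifies the calculations below.

\smallbreak
\noindent\textbf{Step 2. A first integral.}
Put
\[
\mu=u+\tfrac\zeta2,\qquad p=q-v,\qquad\nu=\mu^2+|v|^2-\tfrac{\zeta^2}4 .
\]
Then \eqref{Riccati} reads
\begin{equation}\label{mu,p}
\mu'+\nu=|q|^2-1,\qquad p'=2\mu v .
\end{equation}
Let $h=2\Re(\bar pv)-\mu'\in L^2$. The first equation gives
$h=\mu^2-|p|^2+1-\zeta^2/4$, and the second then gives $h'=-2\mu h$. Thus
$h=-2K_\zeta(uh)$, and $\|h\|_{L^2}\leq144\delta_1\|h\|_{L^2}$ by \eqref{K}. So
$h=0$, that is,
\begin{equation}\label{first}
\mu'=\bar pv+p\bar v .
\end{equation}

\noindent\textbf{Step 3. The time derivative of $w$.}
Inserting $q'=v'+2\mu v$ and $|q|^2-1=\mu'+\nu$ into \eqref{GP}, we find
\begin{equation}\label{qt}
q_t=i\bigl(v''+2\mu v'-2\nu q-2\mu'p\bigr).
\end{equation}
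Define the $L^2$ functions
\[
U=-2\Im(\bar pv'),\qquad Z=2i(\mu v'-\nu p).
\]
We claim that $(u_t,v_t)=(U,q_t-Z)$. By the injectivity in Lemma \ref{lem:w}, it
suffices to show that this pair solves the time derivative of \eqref{Riccati}.
That amounts to the two identities
\begin{align}
U'+2\mu U-2\Re(\bar vZ)&=2\Re(\bar pq_t),\label{lin1}\\
Z'+2\mu Z-2Uv&=2\mu q_t .\label{lin2}
\end{align}
For \eqref{lin1} we use $p'=2\mu v$ to compute
\begin{align*}
U'+2\mu U&=-4\mu\Im(\bar vv')-2\Im\bigl(\bar p(v''+2\mu v')\bigr),\\
-2\Re(\bar vZ)&=4\mu\Im(\bar vv')+4\nu\Im(\bar pv).
\end{align*}
The sum is $-2\Im\bigl(\bar p(v''+2\mu v'-2\nu v)\bigr)$. It equals
$2\Re(\bar pq_t)$ by \eqref{qt}, since $q=p+v$. For \eqref{lin2} we compute
\[
\tfrac1{2i}(Z'+2\mu Z-2Uv)
=\mu(v''+2\mu v'-2\nu q)+\bigl[\mu'v'-\nu'p+iUv\bigr].
\]
Here $\nu'=2\mu\mu'+\bar vv'+v\bar v'$ and $iU=p\bar v'-\bar pv'$. So the bracket
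equals
\[
(\mu'-p\bar v-\bar pv)v'-2\mu\mu'p=-2\mu\mu'p
\]
by \eqref{first}. Comparison with \eqref{qt} proves \eqref{lin2}.

\smallbreak
\noindent\textbf{Step 4. The conservation law.}
Since $\bar p'v=2\mu|v|^2$ is real, $u_t=U=-2(\Im(\bar pv))'$. By \eqref{GP},
$\d_t|q|^2=-2(\Im(\bar qq'))'$. The first equation of \eqref{Riccati} therefore
yields
\[
\d_t(u^2+|v|^2)=\d_x\bigl(2\zeta\Im(\bar pv)-2\Im(\bar qq')-U\bigr).
\]
The function in parentheses lies in $L^2$ and its derivative lies in $L^1$, so it
tends to $0$ at $\pm\infty$. Integration in $x$ finishes the proof.
\end{proof}

\subsection{Conclusions}
\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\delta_0\leq\delta_2$ and define $\cF^s_\tau$ by \eqref{cF}. Continuity of
$\eps$ and analyticity are Lemma \ref{lem:analytic}. The estimate \eqref{F:est} is
\eqref{tame} with $\sigma=\tau$ and $g=(\bq,0)$. By \eqref{F}, the value
$\cF^s_\tau(q)$ is determined by $G(\zeta;(\bq,0))$ for real $\zeta$ with
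$|\zeta|\geq\tau$. So its conservation follows from Proposition \ref{prop:cons}.

It remains to prove \eqref{F:mono}. By Proposition \ref{prop:F}, the function
$\sigma^{-1}\cF^0_\sigma(q)-\eps_\sigma(q)^2$ extends holomorphically to the disc
$|\sigma-\tau|<\tau/4$, where it is bounded by $C\eps_\tau(q)^3$. Since $E^0_\tau$
is nonincreasing in $\tau$, we have $\tau\d_\tau(\eps_\tau^2)\leq-\eps_\tau^2$.
Cauchy's estimate gives
\[
\tau\,\d_\tau\bigl(\tau^{-1}\cF^0_\tau(q)\bigr)
\leq-\eps_\tau(q)^2+C\eps_\tau(q)^3 ,
\]
and the right side is nonpositive if $\delta_0\leq1/C$.
\end{proof}

\end{document}
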